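\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\he{\mathcal{E}}

\begin{document}
\title{\bf\Large A Short Proof of the Frankl--Liu--Wang Theorem on Hypergraphs with Fixed Matching and Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Liu and Wang found, for $n\geq 8k^2s$, the largest size of a $k$-graph on $n$ vertices that contains a clique on $q$ vertices but no $s+1$ pairwise disjoint edges. We give a short proof, valid for $n\geq 4k^2s$. A random choice eliminates the vertices outside the clique, and the remaining problem is solved by counting arcs on one circle. An example shows that the order of magnitude $k^2s$ cannot be lowered.
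\end{abstract}

\section{Introduction}

Throughout, $k\geq 2$ and $s\geq 1$ are integers, $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. A $k$-graph on $[n]$ is a subfamily of $\binom{[n]}{k}$, the family of $k$-subsets of $[n]$. A matching is a collection of pairwise disjoint sets, and $\nu(\hf)$ denotes the size of a largest matching in $\hf$. The starting point of the subject is a conjecture from 1965.

\begin{conj}[Erd\H{o}s \cite{E65}]
If $n\geq (s+1)k$ and $\hf\subset\binom{[n]}{k}$ has $\nu(\hf)\leq s$, then $\hf$ is no larger than the larger of
\[
\he(n,k,s)=\left\{E\in\binom{[n]}{k}\colon E\cap[s]\neq\emptyset\right\}\quad\text{and}\quad\binom{[sk+k-1]}{k}.
\]
\end{conj}

Frankl \cite{F13} proved this for $n\geq(2s+1)k-s$. For progress when $s$ is large, see \cite{FK} and the recent preprints \cite{CLZ,CSW}.

The clique number $\omega(\hf)$ of a $k$-graph is the largest size of a set all of whose $k$-subsets lie in $\hf$. For $k$-sets $G$ and $F$, write $G\prec F$ if, for every $j$, the $j$th smallest element of $G$ is at most that of $F$. A $k$-graph is shifted if it is closed downwards under $\prec$. Frankl, Liu and Wang \cite{FLW} studied the functions
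\begin{align*}
m(n,q,k,s)&=\max\{|\hf|\colon \nu(\hf)\leq s,\ \omega(\hf)\geq q\},\\
m^*(n,q,k,s)&=\max\{|\hf|\colon \hf\text{ is shifted},\ \nu(\hf)=s,\ \omega(\hf)=q\},
\end{align*}
where $\hf$ ranges over the $k$-graphs on $[n]$. The case $s=1$ had been solved for all $n>2k$ by Frankl \cite{F20}. The construction of \cite{FLW} can be written as follows.

\begin{definition}
For $s+k-1\leq q\leq sk+k-1$, let $p$ and $r$ be the unique integers with
\[
q=(s-p)k+p+r,\qquad 0\leq p\leq s,\qquad 1\leq r\leq k-1.
\]
The family $\ha(n,q,k,s)$ consists of the sets $A\in\binom{[n]}{k}$ that satisfy at least one of the three conditions
\begin{align}\label{defA}
A\subset[q];\qquad \min A\leq p;\qquad \min A\leq p+1\ \text{ and }\ |A\cap[q]|>r.
\end{align}
\end{definition}

Here $p=0$ exactly when $q>sk$. Also $p=s$ exactly when $q=s+k-1$, and then $\ha(n,q,k,s)=\he(n,k,s)$.

We prove the following two theorems. With $8k^2s$ in place of $4k^2s$, they form the main result of \cite{FLW} (Theorems 1.13 and 1.15 there).

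\begin{thm}\label{main-1}
Let $n\geq 4k^2s$ and $s+k\leq q\leq sk+k-1$. Then
\[
m^*(n,q,k,s)=|\ha(n,q,k,s)|.
\]
\end{thm}

\begin{thm}\label{main-2}
Let $n\geq 4k^2s$. Then
\[
m(n,q,k,s)=\begin{cases}
|\ha(n,q,k,s)| & \text{if } s+k\leq q\leq sk+k-1,\\[3pt]
\binom{n}{k}-\binom{n-s}{k} & \text{if } k\leq q\leq s+k-1.
\end{cases}
\]
\end{thm}

The proof in \cite{FLW}, the only earlier one we know, has two main parts. For $q>sk$ it develops a cross-intersecting theorem on a product of two circles, starting from the Erd\H{o}s--Ko--Rado theorem for direct products \cite{F96}. For $q\leq sk$ it shows that deleting a suitable vertex of an extremal family lowers the matching number. This takes four separate estimates, which use the Erd\H{o}s--Gallai theorem, a matching bound of Frankl and a rainbow matching lemma of Huang, Loh and Sudakov. The cases $s=1$ and $k=2$ rest on further results.

Our new step is Lemma \ref{reduction}. We give each vertex of the clique a private random list of $k-1$ outside vertices, and thereby replace the $k$-graph by a weighted family of subsets of the clique. If this family contains a singleton, we delete that vertex and use induction. Otherwise a single estimate, based on Lemma \ref{circle}, finishes the proof for all $q$, $k$ and $s$. The only result used without proof is the standard reduction to shifted families, in Section 4.

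Several ingredients are not ours. Sorting edges by the size of their intersection with the clique, the count behind \eqref{deficit}, the recursion in $s$, and the passage from $m^*$ to $m$ through Proposition \ref{mono} come from \cite{FLW}. The circle method is Katona's \cite{K72}, and \eqref{arcs} is found in \cite{F96,Fcircle}. Lemma \ref{reduction} is related to Frankl's use of weighted traces on $[sk+k-1]$ in \cite{F17}, and to the averaging over random disjoint sets in \cite{F13,FK,WY}.

Section 5 is not needed for the proofs. It shows that Theorem \ref{main-2} can fail at $n=k^2(s-1)+2k-1$, and that Conjecture 1.14 of \cite{FLW} is false.

\section{A cross-intersecting inequality}

Families $\hb$ and $\hc$ are cross-intersecting if every member of $\hb$ meets every member of $\hc$, and $\hb$ is intersecting if this holds with $\hc=\hb$. For $\hc\subset\binom{[q]}{i}$, we measure size relative to a full star and put
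\[
d(\hc)=|\hc|\Big/\binom{q-1}{i-1}.
\]

\begin{lem}\label{circle}
Let $1\leq l\leq i$ and $l+i\leq q$. Suppose that $\hb\subset\binom{[q]}{l}$ is intersecting, and that $\hb$ and $\hc\subset\binom{[q]}{i}$ are cross-intersecting. Either family may be empty. Then $d(\hb)\leq 1$ and
\[
d(\hc)\leq 1+\nu(\hc)\bigl(1-d(\hb)\bigr).
\]
\end{lem}

\begin{proof}
Identify $[q]$ with $\mathbb{Z}_q$ by a uniformly random bijection. Let $X$ be the set of $x$ for which the arc $\{x,\ldots,x+l-1\}$ lies in $\hb$, and let $Y$ be the set of $x$ for which $\{x,\ldots,x+i-1\}$ lies in $\hc$. The expectation of $|X|$ is $q|\hb|/\binom{q}{l}=l\,d(\hb)$, and that of $|Y|$ is $i\,d(\hc)$. So, with $\nu=\nu(\hc)$, it suffices to show that always
\begin{align}\label{pointwise}
|X|\leq l\qquad\text{and}\qquad \frac{|Y|}{i}\leq 1+\nu\left(1-\frac{|X|}{l}\right).
\end{align}

By cross-intersection, $X+\{l,l+1,\ldots,q-i\}$ is disjoint from $Y$. This set arises from $X+l$ by applying the operation $S\mapsto S\cup(S+1)$ exactly $q-i-l$ times, and the operation enlarges every non-empty proper subset of $\mathbb{Z}_q$. Hence
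\begin{align}\label{arcs}
|X|+|Y|\leq l+i\qquad\text{if } X\neq\emptyset\text{ and }Y\neq\emptyset.
\end{align}
The same argument for the pair $\hb,\hb$ gives $|X|\leq l$, which also settles \eqref{pointwise} when $Y=\emptyset$. If both $X$ and $Y$ are non-empty, then \eqref{pointwise} follows from \eqref{arcs}, since $\nu\geq 1$ and $l\leq i$. If $X=\emptyset$, we need $|Y|\leq(\nu+1)i$. Were this false, we could list $(\nu+1)i$ elements of $Y$ in cyclic order and keep every $i$th one, obtaining $\nu+1$ pairwise disjoint arcs in $\hc$.
\end{proof}

\section{The extremal number in the shifted case}

For a family $\hg$ of subsets of $[q]$ of size at most $k$, define its weight by
\[
w(\hg)=\sum_{T\in\hg}\binom{n-q}{k-|T|}.
\]
This is the number of $k$-subsets of $[n]$ whose intersection with $[q]$ belongs to $\hg$. We first reduce Theorem \ref{main-1} to a bound on weights and then prove that bound.

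\begin{lem}\label{reduction}
Let $n\geq kq$ and $\binom{[q]}{k}\subset\hf\subset\binom{[n]}{k}$, and suppose that every member of $\hf$ meets $[q]$. Then there is a family $\hg$ of non-empty subsets of $[q]$ of size at most $k$ such that
\[
\binom{[q]}{k}\subset\hg,\qquad \nu(\hg)\leq\nu(\hf),\qquad w(\hg)\geq|\hf|.
\]
\end{lem}

\begin{proof}
As $n-q\geq q(k-1)$, we may choose a uniformly random injection $\varphi\colon[q]\times[k-1]\to[q+1,n]$. Extend each $T\subset[q]$ with $1\leq|T|\leq k$ to the $k$-set
\[
\widehat{T}=T\cup\{\varphi(\min T,j)\colon 1\leq j\leq k-|T|\},
\]
and let $\hg=\{T\colon\widehat{T}\in\hf\}$. Clearly $\binom{[q]}{k}\subset\hg$. Disjoint sets have different minima and hence disjoint extensions, so $\nu(\hg)\leq\nu(\hf)$. For fixed $T$, the set $\widehat{T}\setminus T$ is a uniformly random $(k-|T|)$-subset of $[q+1,n]$. Therefore
\[
\binom{n-q}{k-|T|}\Pr(T\in\hg)=|\{F\in\hf\colon F\cap[q]=T\}|.
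\]
Summing over $T$ shows that $w(\hg)$ has expectation $|\hf|$, so some $\varphi$ gives $w(\hg)\geq|\hf|$.
\end{proof}

\begin{lem}\label{weight}
Let $n\geq 4k^2s$ and $s+k\leq q\leq sk+k-1$. Let $\hg$ be a family of non-empty subsets of $[q]$ of size at most $k$, with $\binom{[q]}{k}\subset\hg$ and $\nu(\hg)\leq s$. Then $w(\hg)\leq|\ha(n,q,k,s)|$.
\end{lem}

\begin{proof}
We use induction on $s$. Suppose first that $\hg$ contains a singleton $\{x\}$. The members avoiding $x$ form a family with matching number at most $s-1$ that contains all $k$-subsets of $[q]\setminus\{x\}$. Thus $s+k\leq q\leq sk$, which forces $s\geq 2$ and $p\geq 1$. The induction hypothesis applies to this family with parameters $(n-1,q-1,k,s-1)$, and the weights are unchanged. The members containing $x$ have total weight at most $\binom{n-1}{k-1}$. So
\[
w(\hg)\leq\binom{n-1}{k-1}+|\ha(n-1,q-1,k,s-1)|=|\ha(n,q,k,s)|,
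\]
where the equality comes from separating the sets in \eqref{defA} that contain $1$ from the others.

From now on $\hg$ has no singleton. Let $T_1,\ldots,T_h$ be a matching in $\hg$. Fewer than $(s+1-h)k$ points of $[q]$ are left uncovered, since otherwise $k$-subsets of $[q]$ would extend it to a matching of size $s+1$. In other words,
\begin{align}\label{deficit}
\sum_{j=1}^h(k-|T_j|)\leq D:=(s+1)k-1-q=(p+1)(k-1)-r.
\end{align}
Put $\hg_i=\hg\cap\binom{[q]}{i}$ and
\[
(l,u)=\begin{cases}(r+1,\,1)&\text{if }p=0,\\ (1,\,p)&\text{if }p\geq 1.\end{cases}
\]

\begin{claim}\label{c1}
We have $\hg_i=\emptyset$ for $i<l$, and $\hg_l$, $\hg_i$ are cross-intersecting for $l\leq i<k$.
\end{claim}

\begin{proof}
If $p\geq 1$, this is trivial because $\hg_0=\hg_1=\emptyset$. If $p=0$, then $D=k-l$, and we apply \eqref{deficit} with $h=1$ and $h=2$.
\end{proof}

If $l=k$, then $\hg=\binom{[q]}{k}$ and we are done. So let $l<k$. In both cases of the definition of $(l,u)$,
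\begin{align}\label{params}
D<(u+1)(k-l)\qquad\text{and}\qquad k-1\leq q-l<sk.
\end{align}
Let $N_i=\binom{q-1}{i-1}\binom{n-q}{k-i}$, so that $w(\hg_i)=d(\hg_i)N_i$.

\begin{claim}\label{c2}
$\displaystyle\sum_{l<i<k}\nu(\hg_i)N_i\leq uN_l$.
\end{claim}

\begin{proof}
Let $i=l+t<k$ with $t\geq 1$. Since $k-l\leq(t+1)(k-i)$, \eqref{deficit} and \eqref{params} give $\nu(\hg_i)\leq D/(k-i)<(u+1)(t+1)$. Hence
\[
\nu(\hg_{l+t})\leq u(t+1)+t\leq u(2t+1).
\]
For $l\leq j<k$ we have $q-j<sk$, and so
\[
\frac{N_{j+1}}{N_j}=\frac{(q-j)(k-j)}{j\,\bigl(n-(q-j)-k+1\bigr)}\leq\frac{sk(k-1)}{j\,(4k^2s-2sk)}\leq\frac{1}{4j}.
\]
Thus $N_{l+t}\leq N_l/(4^t\,t!)$. The claim follows because
\[
\sum_{t\geq 1}\frac{2t+1}{4^t\,t!}=\frac32e^{1/4}-1<1.\qedhere
\]
\end{proof}

By Claim \ref{c1} and \eqref{params}, Lemma \ref{circle} applies to $\hg_l$ and $\hg_i$ whenever $l\leq i<k$. Writing $\beta=d(\hg_l)\in[0,1]$ and using Claim \ref{c2}, we obtain
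\begin{align*}
w(\hg)&\leq\binom{q}{k}+\beta N_l+\sum_{l<i<k}\bigl(1+(1-\beta)\nu(\hg_i)\bigr)N_i\\
&\leq\binom{q}{k}+uN_l+\sum_{l<i<k}N_i.
\end{align*}
The three terms in the last line count disjoint subfamilies of $\ha(n,q,k,s)$: the sets inside $[q]$, the sets with $\min A\leq u$ and $|A\cap[q]|=l$ (recall that $u=1$ or $l=1$), and the sets with $1\in A$ and $l<|A\cap[q]|<k$. Hence $w(\hg)\leq|\ha(n,q,k,s)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\hf$ be shifted with $\nu(\hf)\leq s$ and $\omega(\hf)=q$. Shiftedness gives $\binom{[q]}{k}\subset\hf$. If some $F\in\hf$ missed $[q]$, then $G\prec F$ for all $G\in\binom{[q+1]}{k}$, contradicting $\omega(\hf)=q$. Also $n\geq kq$, because $q<2sk$. Lemmas \ref{reduction} and \ref{weight} now yield
\begin{align}\label{upper}
|\hf|\leq|\ha(n,q,k,s)|.
\end{align}

It remains to check that $\ha=\ha(n,q,k,s)$ is admissible. Each condition in \eqref{defA} is inherited downwards under $\prec$, so $\ha$ is shifted. Since $q\geq s+k>p+k$, the set $[q-k+2,q+1]$ is not in $\ha$, and therefore $\omega(\ha)=q$. In a matching in $\ha$, at most $p$ members meet $[p]$, and at most one other member is not contained in $[q]$. So the matching covers at most
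\[
q+p(k-1)+(k-r-1)=(s+1)k-1
\]
points, and $\nu(\ha)\leq s$. For a matching of size $s$, take $s-p$ disjoint $k$-subsets of $[p+1,q]$ and extend the points of $[p]$ by disjoint $(k-1)$-subsets of $[q+1,n]$.
\end{proof}

\section{The extremal number in the general case}

As in \cite{FLW}, Theorem \ref{main-2} follows by shifting once we know that the size of the construction is monotone in $q$. We verify this by comparing consecutive families directly.

\begin{prop}\label{mono}
If $s+k\leq q\leq sk+k-1$ and $n\geq 2q$, then $|\ha(n,q,k,s)|\leq|\ha(n,q-1,k,s)|$.
\end{prop}

\begin{proof}
Call the two families $\ha$ and $\ha'$, and let $p,r$ be the parameters of $q$. Then $\ha'$ is described by \eqref{defA} with $(q-1,p,r-1)$ in place of $(q,p,r)$. This holds also for $r=1$, because the triples $(q-1,p,0)$ and $(q-1,p+1,k-1)$ describe the same family. Put $a=q-p-2$.

The members of $\ha\setminus\ha'$ are the $\binom{a}{k-1}$ $k$-subsets of $[p+2,q]$ that contain $q$. On the other hand, $\ha'\setminus\ha$ contains every $k$-set $A$ with $\min A=p+1$, $|A\cap[q-1]|=r$ and $q\notin A$. The number of these is
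\[
\binom{a}{r-1}\binom{n-q}{k-r}\geq\binom{a}{r-1}\binom{a}{k-r}\geq\binom{a}{k-1}.\qedhere
\]
\end{proof}

For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member of a $k$-graph that contains $j$ but not $i$, unless the resulting set is already a member. We use the standard facts (see \cite{F87}) that shifts preserve the size, never increase the matching number, and lead to a shifted family after finitely many steps.

\begin{proof}[Proof of Theorem \ref{main-2}]
The lower bounds come from $\ha(n,q,k,s)$ and $\he(n,k,s)$. For the upper bounds, let $\nu(\hf)\leq s$ and $\omega(\hf)\geq q$. Label the vertices so that $\binom{[q]}{k}\subset\hf$. Shifts preserve this inclusion, so we may assume that $\hf$ is shifted. Put $q'=\omega(\hf)$, so that $q\leq q'\leq sk+k-1$.

If $q'<s+k$, then $q<s+k$ and $[s+1,s+k]\notin\hf$, whence $\hf\subset\he(n,k,s)$ by shiftedness. If $q'\geq s+k$, then \eqref{upper} and Proposition \ref{mono} give
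\[
|\hf|\leq|\ha(n,q',k,s)|\leq\bigl|\ha\bigl(n,\max\{q,s+k-1\},k,s\bigr)\bigr|.
\]
This is the required bound, as $\ha(n,s+k-1,k,s)=\he(n,k,s)$ has $\binom{n}{k}-\binom{n-s}{k}$ members.
\end{proof}

\section{A better construction for smaller $n$}

The next example shows that, for large $s$, the bound $4k^2s$ is within a factor of about $4$ of the best one that is valid for all $q$.

\begin{prop}\label{example}
Let $k\geq 3$, $s\geq 2$ and $q=(s-1)k+3$. If $(s+1)k\leq n<k^2(s-1)+2k$, then $m(n,q,k,s)>|\ha(n,q,k,s)|$.
\end{prop}

\begin{proof}
Here $p=1$ and $r=2$. Consider
\[
\hb=\binom{[q]}{k}\cup\left\{B\in\binom{[n]}{k}\colon \min B\leq 2,\ |B\cap[q]|\geq 2\right\}.
\]
A matching in $\hb$ covers at most $q+2(k-2)=(s+1)k-1$ points, so $\nu(\hb)\leq s$. To pass from $\ha(n,q,k,s)$ to $\hb$, one removes the sets that meet $[q]$ in $\{1\}$ and adds those that meet $[q]$ in $\{2,x\}$ with $3\leq x\leq q$. Hence
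\[
|\hb|-|\ha(n,q,k,s)|=(q-2)\binom{n-q}{k-2}-\binom{n-q}{k-1}=\frac{k(q-1)-n}{k-1}\binom{n-q}{k-2}>0.\qedhere
\]
\end{proof}

Conjecture 1.14 of \cite{FLW} asserts that $m(n,q,k,s)$ is the larger of $|\ha(n,q,k,s)|$ and $\binom{sk+k-1}{k}$ for all $n\geq(s+1)k$. For $(n,q,k,s)=(14,6,3,2)$ these two numbers are $88$ and $56$, while $|\hb|=92$. So the conjecture fails.

\begin{thebibliography}{99}

\bibitem{CLZ} M. Cao, H. Liu, H. Zhang, A near-optimal linear range for the Erd\H{o}s Matching Conjecture, arXiv:2608.19118.

\bibitem{CSW} C. Chi, S. Sun, Y. Wang, A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{E65} P. Erd\H{o}s, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965), 93--95.

\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.

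\bibitem{F96} P. Frankl, An Erd\H{o}s--Ko--Rado theorem for direct products, European J. Combin. 17 (1996), 727--730.

\bibitem{F13} P. Frankl, Improved bounds for Erd\H{o}s' Matching Conjecture, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{F17} P. Frankl, On the maximum number of edges in a hypergraph with given matching number, Discrete Appl. Math. 216 (2017), 562--581.

\bibitem{F20} P. Frankl, Erd\H{o}s--Ko--Rado Theorem for a restricted universe, Electron. J. Combin. 27(2) (2020), \#P2.18.

\bibitem{Fcircle} P. Frankl, Old and new applications of Katona's circle, arXiv:2011.14252.

\bibitem{FK} P. Frankl, A. Kupavskii, The Erd\H{o}s Matching Conjecture and concentration inequalities, arXiv:1806.08855.

\bibitem{FLW} P. Frankl, E.L.L. Liu, J. Wang, On the maximum number of edges in hypergraphs with fixed matching and clique number, arXiv:2012.15142.

\bibitem{K72} G.O.H. Katona, A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem, J. Combin. Theory Ser. B 13 (1972), 183--184.

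\bibitem{WY} J. Wang, J. You, Extremal problem for matchings and rainbow matchings on direct products, arXiv:2111.04423.

\end{thebibliography}
\end{document}
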